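\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\def\real{\mathbb{R}}
\begin{document}
\begin{center}
\bf\Large Exact non-regular large deviation bounds in every dimension and their simultaneous attainment
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hayashi extended Bahadur's bound to non-regular one-parameter families in two ways, one for interval estimation and one for point estimation, and bounded both quantities from above by limits of relative R\'enyi entropies. We show that both of his inequalities are equalities. More generally, we determine the two quantities for every Hellinger continuous family with $d$ parameters. The formulae involve Hellinger transforms of $d+1$ distributions, and for $d\ge2$ the limits of relative R\'enyi entropies do not suffice. We then construct a single estimator that attains the point estimation bound at every separated parameter value where the family has a scaling limit, whatever the order of the non-regularity there. It does so in the whole range from moderate to large deviations. The same is proved for interval estimation.
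\end{abstract}

\section{Introduction}\label{s1}
In a regular family, Fisher information governs the best exponential decay of the probability that an estimator misses the parameter by a small amount $\epsilon$ (Bahadur \cite{Ba}). For non-regular families, Hayashi \cite{H1} replaced it by the limit of $I^s(p_\theta\|p_{\theta+\epsilon})/g(\epsilon)$. Here $I^s(p\|q):=-\log\int p^sq^{1-s}$ is the relative R\'enyi entropy and $g(\epsilon)$ is its order. He defined optimal coefficients $\alpha_1(\theta)$ for interval estimation and $\alpha_2(\theta)$ for point estimation, and proved upper bounds $\overline\alpha_1(\theta)$ and $\overline\alpha_2(\theta)$. He showed attainability for particular location shift families, and left it open for families as simple as those generated by U-shaped beta distributions.

The purpose of this paper is to find the two coefficients in general and to attain them. For a continuous family with $d$ parameters, we first characterize the exponential rates that can be attained together. This gives $\alpha_1(\theta)$ and $\alpha_2(\theta)$ with no further hypothesis. For $d=1$ we obtain $\alpha_1(\theta)=\overline\alpha_1(\theta)$ and $\alpha_2(\theta)=\overline\alpha_2(\theta)$.

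These equalities alone leave two things to be desired. The definitions allow the estimator to be designed for the point $\theta$, and they let the sample size $n$ tend to infinity before $\epsilon$ tends to $0$. Our main theorem, Theorem \ref{t3}, removes both restrictions. Its estimators depend on neither $\theta$ nor $g$, and they are optimal whenever $\epsilon\to0$ and $ng(\epsilon)\to\infty$.

For fixed $\epsilon$, optimal equivariant estimators of location were studied by Sievers \cite{Sie} and by Kester and Kallenberg \cite{KK}. Van Parys and Zwart \cite{PZ} proved that a two-point exponent is exact for symmetric moment classes. The closest general result is that of Puhalskii and Spokoiny \cite{PS}. For a sequence of experiments obeying a large deviation principle, they obtained the minimax exponent in variational form, together with nearly optimal decisions. For finite decision problems, Park and Lee \cite{PL} reduced the optimal exponent to that of hypothesis exclusion \cite{MNW} on incompatible sets of states. Our Theorem \ref{t1} combines a reduction of that kind with Helly's theorem. Moderate deviations in regular families were treated by Ermakov \cite{E1,E2}. Compton and Valiant \cite{CV} showed that at finite $n$ the two-point rate cannot be attained uniformly over all location families; our remainder terms depend on the family. We also borrow the truncation of likelihood ratios from Huber \cite{Hu}, and the construction of estimators from tests between Hellinger balls from Le Cam \cite{LC} and Birg\'e \cite{Bi}.

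Section \ref{s2} recalls Hayashi's bounds and Section \ref{s3} states the results. They are proved in Section \ref{s4}, except for Theorem \ref{t3}, whose estimators are constructed and evaluated in Section \ref{s5}. In Section \ref{s6} we calculate the bounds in several families and examine the hypotheses of Theorem \ref{t3}.

\section{Hayashi's theory}\label{s2}
Let $\Theta\subset\real^d$ be open, and let $\{p_\theta|\theta\in\Theta\}$ be probability densities with respect to a $\sigma$-finite measure on a space $\Omega$. We write
\[
h(p,q)^2:=\int(\sqrt p-\sqrt q)^2=2\bigl(1-e^{-I^{1/2}(p\|q)}\bigr),\qquad h(\theta,\theta'):=h(p_\theta,p_{\theta'}).
\]
\emph{Throughout the paper, $\theta\mapsto p_\theta$ is assumed continuous for $h$.} Every location shift family has this property. We fix an arbitrary norm on $\real^d$ and denote its open balls by $B(\theta,\epsilon)$. A \emph{gauge} is a continuous, strictly increasing function $g$ with $g(0)=0$.

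An estimator $\vec T=\{T_n\}$ consists of measurable maps $T_n:\Omega^n\to\real^d$. Following \cite{H1}, where $d=1$, we put
\begin{align*}
\beta(\vec T,\theta,\epsilon)&:=\liminf_{n\to\infty}\frac{-1}n\log p_\theta^n\{\|T_n-\theta\|\ge\epsilon\},\\
\alpha_1(\theta)&:=\limsup_{\epsilon\to+0}\frac1{g(\epsilon)}\sup_{\vec T}\inf_{\|\theta'-\theta\|\le\epsilon}\beta(\vec T,\theta',\epsilon),\\
\alpha_2(\vec T,\theta)&:=\liminf_{\epsilon\to+0}\frac1{g(\epsilon)}\inf_{\|\theta'-\theta\|\le\epsilon}\beta(\vec T,\theta',\epsilon),\qquad
\alpha_2(\theta):=\sup_{\vec T}\alpha_2(\vec T,\theta).
\end{align*}
In \cite{H1} the error event is printed with a strict inequality. The constant estimator $T_n=\theta$ would then make both quantities infinite, so we use the weak inequality, which is what the testing arguments there require.

Suppose that, for some $\kappa>0$,
\begin{equation}\label{rv}
\lim_{\epsilon\to+0}g(x\epsilon)/g(\epsilon)=x^\kappa\qquad(x>0).
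\end{equation}
Suppose also that $d=1$ and that the finite limit
\begin{equation}\label{lim1}
I^s_{g,\theta}:=\lim_{\epsilon\to+0}I^s(p_{\theta-\epsilon/2}\|p_{\theta+\epsilon/2})/g(\epsilon)\qquad(0<s<1)
\end{equation}
exists. Theorem 1 of \cite{H1} states that, if (\ref{lim1}) is uniform in $s$, then
\[
\alpha_1(\theta)\le\overline\alpha_1(\theta):=2^\kappa\sup_{0<s<1}I^s_{g,\theta}.
\]
Theorem 2 of \cite{H1} states that, if it is also locally uniform in $\theta$, then
\begin{equation}\label{a2bar}
\alpha_2(\theta)\le\overline\alpha_2(\theta):=
\begin{cases}
\sup_{0<s<1}I^s_{g,\theta}/V_\kappa(s)&\kappa<1,\\
2I^{1/2}_{g,\theta}&\kappa=1,\\
\inf_{0<s<1}I^s_{g,\theta}/V_\kappa(s)&\kappa>1,
\end{cases}
\end{equation}
where $V_\kappa(s):=s(1-s)\bigl(s^{\frac1{\kappa-1}}+(1-s)^{\frac1{\kappa-1}}\bigr)^{1-\kappa}$.

\section{Main results}\label{s3}
By a \emph{list} we mean a tuple with at most $d+1$ entries. For a list of densities $\mathbf p=(p_i)$, a weight $s=(s_i)$ with $s_i>0$ and $\sum_is_i=1$, and real numbers $r=(r_i)$, define
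\[
I^s(\mathbf p):=-\log\int\prod_ip_i^{s_i},\qquad E(\mathbf p;r):=\sup_s\,\{I^s(\mathbf p)-s\cdot r\}.
\]
The integral is the Hellinger transform of $\mathbf p$. By H\"older's inequality, $I^s(\mathbf p)\in[0,\infty]$ is concave in $s$. Repeating an entry $(p_i,r_i)$ does not change $E$, so a list may always be given length $d+1$. Deleting an entry does not increase $E$: let its weight tend to $0$ and use dominated convergence.

We begin with the rates for fixed $\epsilon$.

\begin{thm}\label{t1}
Let $\mathcal R\subset\Theta\times(0,\infty)^2$ be $\sigma$-compact. There is an estimator with
\[
\beta(\vec T,\theta,\epsilon)\ge r\quad\text{for all }(\theta,\epsilon,r)\in\mathcal R
\]
if and only if $E(p_{\theta_0},\dots,p_{\theta_d};r_0,\dots,r_d)\ge0$ for all $(\theta_i,\epsilon_i,r_i)\in\mathcal R$, $0\le i\le d$, such that $\bigcap_iB(\theta_i,\epsilon_i)=\emptyset$.
\end{thm}

Call a list $u=(u_i)$ of non-zero vectors \emph{balanced} if $\bigcap_iB(u_i,\|u_i\|)=\emptyset$. For the Euclidean norm this means that $0$ lies in the convex hull of $u$. We abbreviate $I^s((p_{\theta+u_i})_i)$ to $I^s(\theta+u)$, and put
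\[
R_\theta(u):=\sup_s\frac{I^s(\theta+u)}{\sum_is_i\,g(\|u_i\|)}.
\]

\begin{cor}\label{c1}
For every $\theta$ and every gauge $g$,
\begin{align*}
\alpha_1(\theta)&=\limsup_{\epsilon\to+0}\ \inf\{R_\theta(u)\mid u\text{ balanced, }\|u_i\|=\epsilon\text{ for all }i\},\\
\alpha_2(\theta)&=\lim_{\epsilon\to+0}\ \inf\{R_\theta(u)\mid u\text{ balanced, }\|u_i\|\le\epsilon\text{ for all }i\}.
\end{align*}
\end{cor}

Next we introduce the $d$-dimensional form of (\ref{lim1}). We call $\theta$ a \emph{scaling point} with gauge $g$ if (\ref{rv}) holds and, for each list $u$ and each weight $s$, the finite limit
\begin{equation}\label{lim}
I^s_{g,\theta}(u):=\lim_{\epsilon\to+0,\ v\to u}I^s(\theta+\epsilon v)/g(\epsilon)
\end{equation}
exists and is invariant under a common translation of the $u_i$. No uniformity in $s$ or $\theta$ is required, and $g$ may vary from point to point. The limit is concave in $s$, and it is continuous and homogeneous of degree $\kappa$ in $u$. A scaling point is \emph{uniform} if (\ref{lim}) remains true when $\theta$ on its right side is replaced by $\theta'\to\theta$. At a scaling point we define
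\[
\alpha_1^*(\theta):=\inf_{\substack{u\text{ balanced}\\ \|u_i\|=1}}\ \sup_sI^s_{g,\theta}(u),\qquad
\alpha_2^*(\theta):=\inf_{u\text{ balanced}}\ \sup_s\frac{I^s_{g,\theta}(u)}{\sum_is_i\|u_i\|^\kappa}.
\]

\begin{thm}\label{t2}
Let $\theta$ be a scaling point and $j\in\{1,2\}$. Then $\alpha_j(\theta)=\alpha_j^*(\theta)$.

Moreover, for each $a>\alpha_j^*(\theta)$ there are $\epsilon_0,x_0>0$ and $c\in(0,1]$, with $c=1$ if $j=1$, having the following property. If $\epsilon\le\epsilon_0$ and $ng(\epsilon)\ge x_0$, then every $T_n$ satisfies
\begin{equation}\label{conv}
p^n_{\theta'}\{\|T_n-\theta'\|\ge\epsilon'\}\ge e^{-ang(\epsilon')}
\end{equation}
for some $\epsilon'\in[c\epsilon,\epsilon]$ and some $\theta'$ with $\|\theta'-\theta\|=\epsilon'$.
\end{thm}

We call $\theta$ \emph{separated} if $h(\vartheta,\theta)\to0$ implies $\vartheta\to\theta$. The next theorem matches (\ref{conv}) at all separated scaling points at once.

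\begin{thm}\label{t3}
There are estimators $\{\hat T_n\}$ and $\{\hat T_{n,\epsilon}\}$, $\epsilon>0$, constructed from the family and the norm alone, with the following property. Let $\theta$ be any separated scaling point and $g$ its gauge. Whenever
\[
\epsilon\to0,\qquad ng(\epsilon)\to\infty,\qquad\|\theta'-\theta\|=O(\epsilon),
\]
we have
\begin{align}
p^n_{\theta'}\{\|\hat T_{n,\epsilon}-\theta'\|\ge\epsilon\}&\le\exp\{-(\alpha_1^*(\theta)-o(1))\,ng(\epsilon)\},\label{att1}\\
p^n_{\theta'}\{\|\hat T_n-\theta'\|\ge\epsilon\}&\le\exp\{-(\alpha_2^*(\theta)-o(1))\,ng(\epsilon)\}.\label{att2}
\end{align}
If the scaling point is uniform, $\theta'\to\theta$ suffices in place of $\|\theta'-\theta\|=O(\epsilon)$.
\end{thm}

Finally, we return to one parameter.

\begin{thm}\label{t4}
Let $d=1$. At every scaling point,
\[
\alpha_1(\theta)=\overline\alpha_1(\theta),\qquad\alpha_2(\theta)=\overline\alpha_2(\theta).
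\]
If (\ref{rv}) holds and (\ref{lim1}) is locally uniform in $\theta$ for each $s$, then every point is a uniform scaling point. The first equality also holds if (\ref{rv}) holds and (\ref{lim1}) is uniform in $s$ at the single point $\theta$.
\end{thm}

Thus Theorems 1 and 2 of \cite{H1} hold with equality for every continuous family satisfying their hypotheses. Theorem 3 of \cite{H1}, which compares the two upper bounds, becomes a criterion for $\alpha_1(\theta)=\alpha_2(\theta)$.

\section{Proofs of main results}\label{s4}
The formulae of Chernoff \cite{Ch} and Hoeffding \cite{Ho} are replaced by two lemmas on the problem of excluding one of $d+1$ hypotheses. For fixed densities and equal rates, the exponent of this problem is known \cite{MNW}. We need versions that are stable under perturbation of the densities and uniform in their mutual distance. They are proved in Appendix \ref{A}.

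In both lemmas, $\delta\in(0,1)$ and $\Gamma>0$ are given, and $\mathbf p$, $r$ and $\gamma$ satisfy
\begin{equation}\label{size}
0<\gamma\le\Gamma,\qquad0\le r_i\le\gamma,\qquad h(p_i,p_l)^2\le\gamma\qquad(0\le i,l\le d).
\end{equation}

\begin{lem}\label{direct}
There is $\eta=\eta(d,\delta,\Gamma)\in(0,1]$ with the following property. If $E(\mathbf p;r)\ge0$, then for every $n$ there is a measurable partition $A_0,\dots,A_d$ of $\Omega^n$ such that
\[
q^n(A_i)\le e^{-n(r_i-\delta\gamma)}\quad\text{for every density $q$ with }h(q,p_i)^2\le\eta\gamma.
\]
\end{lem}

\begin{lem}\label{converse}
There is $x_1=x_1(d,\delta,\Gamma)$ with the following property. If $E(\mathbf p;r)\le-\delta\gamma$, $n\gamma\ge x_1$, and measurable sets $A_0,\dots,A_d$ cover $\Omega^n$, then $p_i^n(A_i)\ge e^{-n(r_i-\delta\gamma/4)}$ for some $i$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t1}]
If the balls $B(\theta_i,\epsilon_i)$ have no common point, the events $\{\|T_n-\theta_i\|\ge\epsilon_i\}$ cover $\Omega^n$. If in addition $E<0$, apply Lemma \ref{converse} with $\gamma=\Gamma=\max\{2,r_0,\dots,r_d\}$. One index $i$ occurs for infinitely many $n$, so $\beta(\vec T,\theta_i,\epsilon_i)<r_i$. This proves necessity.

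For sufficiency, write $\mathcal R$ as an increasing union of compact sets $\mathcal R_k$, and fix $k$. The set $\mathcal D\subset\mathcal R_k^{d+1}$ of tuples whose balls have no common point is compact. By Lemma \ref{direct} and continuity, each element of $\mathcal D$ has an open neighborhood $U_0\times\dots\times U_d$, independent of $n$, and partitions $(A_i)$ of $\Omega^n$ such that
\[
p_\theta^n(A_i)\le e^{-n(r-1/k)}\quad\text{for all }(\theta,\epsilon,r)\in U_i.
\]
Cover $\mathcal D$ by at most $N_k<\infty$ such neighborhoods. For each of them, remove from $\mathcal R_k$ the factor $U_i$ for which the sample lies in $A_i$.

The remaining set is compact, and no $d+1$ of its elements form a tuple of $\mathcal D$. By Lemma \ref{helly} in Appendix \ref{B}, its balls have a common point $T_n^{(k)}$. We choose this point as a function of the finitely many outcomes, so that it is measurable. A triple whose ball misses $T_n^{(k)}$ must have been removed. Hence
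\[
p_\theta^n\{\|T_n^{(k)}-\theta\|\ge\epsilon\}\le(d+1)N_k\,e^{-n(r-1/k)}\qquad\text{on }\mathcal R_k.
\]
Take $T_n:=T_n^{(k_n)}$, where $k_n\to\infty$ so slowly that $N_{k_n}\le e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $a>0$, let $\epsilon$ be small, and let $J$ be $\{\epsilon\}$ or $(0,\epsilon]$. The set
\[
\mathcal R=\{(\theta',\epsilon',ag(\epsilon'))\mid\epsilon'\in J,\ \|\theta'-\theta\|\le\epsilon'\}
\]
is $\sigma$-compact. Suppose that $d+1$ of its balls have no common point. Then those with $\theta$ on their boundary already have none. Indeed, if $t$ belonged to all of these, then $\theta+\lambda(t-\theta)$ would belong to all $d+1$ balls for small $\lambda>0$. Their centers therefore form a list $\theta+u$ with $u$ balanced.

Since deleting entries does not increase $E$, the condition of Theorem \ref{t1} says exactly that $R_\theta(u)\ge a$ for all balanced $u$ with norms in $J$. The two choices of $J$ give the two formulae.
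\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $a>\alpha_j^*(\theta)$. By homogeneity there is a balanced $u$ with $\max_i\|u_i\|=1$, all norms being $1$ if $j=1$, such that
\[
F(s):=I^s_{g,\theta}(u)-a\sum_is_i\|u_i\|^\kappa
\]
has negative supremum. Put $r_i:=ag(\epsilon\|u_i\|)$ and $F_\epsilon(s):=(I^s(\theta+\epsilon u)-s\cdot r)/g(\epsilon)$. These concave functions converge to $F$ pointwise, hence uniformly on compact sets of weights \cite[Theorem 10.8]{Ro}. If $s^\circ$ is the uniform weight and $0<\lambda<1$, then
\[
(1-\lambda)F_\epsilon(s)\le F_\epsilon((1-\lambda)s+\lambda s^\circ)-\lambda F_\epsilon(s^\circ).
\]
Letting $\epsilon\to0$ and then $\lambda\to0$ gives $\limsup_\epsilon\sup_sF_\epsilon\le\sup_sF<0$.

Thus, for small $\epsilon$, Lemma \ref{converse} applies to the densities $p_{\theta+\epsilon u_i}$ with $\gamma=Cg(\epsilon)$ and with $C$ and $\delta$ fixed. The events $\{\|T_n-\theta-\epsilon u_i\|\ge\epsilon\|u_i\|\}$ cover $\Omega^n$, so (\ref{conv}) holds with $c=\min_i\|u_i\|$. For fixed $\epsilon$, one index $i$ occurs for infinitely many $n$. Hence $\alpha_j(\theta)\le\alpha_j^*(\theta)$.

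For the opposite inequality we use Theorem \ref{t3}, whose proof does not depend on the present theorem. Put
\begin{equation}\label{Q}
Q(w):=2I^{(1/2,1/2)}_{g,\theta}(0,w)=\lim_{\epsilon\to+0}h(\theta,\theta+\epsilon w)^2/g(\epsilon).
\end{equation}
The convergence is uniform on compact sets. If $Q(w)=0$ for some $w\ne0$, the non-negative concave function $s\mapsto I^s_{g,\theta}(-w,w)$ vanishes at an interior point. It then vanishes identically, and $\alpha_1^*(\theta)=\alpha_2^*(\theta)=0$.

Otherwise $\theta$ becomes separated when $\Theta$ is replaced by a small ball around it, and this replacement does not affect $\alpha_j(\theta)$. If $\alpha_j(\theta)<a<\alpha_j^*(\theta)$, the corresponding estimator of Theorem \ref{t3} has $\beta(\vec T,\theta',\epsilon)<ag(\epsilon)$ along some sequence with $\epsilon\to0$ and $\|\theta'-\theta\|\le\epsilon$. For each term there are arbitrarily large $n$ at which the error probability exceeds $e^{-ang(\epsilon)}$. This contradicts (\ref{att1}) or (\ref{att2}).
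\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Up to order and scale, the balanced lists are the pairs $(-\zeta,1-\zeta)$ with $0<\zeta<1$. By translation invariance, $I^{(s,1-s)}_{g,\theta}(-\zeta,1-\zeta)=I^s_{g,\theta}$. Therefore $\alpha_1^*(\theta)=\overline\alpha_1(\theta)$ and
\[
\alpha_2^*(\theta)=\inf_{0<\zeta<1}\ \sup_{0<s<1}\frac{I^s_{g,\theta}}{s\zeta^\kappa+(1-s)(1-\zeta)^\kappa}.
\]
This equals $\overline\alpha_2(\theta)$ by Lemma \ref{concave} in Appendix \ref{C}. Theorem \ref{t2} gives the first assertion.

If (\ref{lim1}) is locally uniform, its limit is continuous in $\theta$, because $\int p^sq^{1-s}$ is continuous for $h$. Let $\theta'\to\theta$, $\epsilon\to0$ and $v\to u$ with $v_0\le v_1$. Then
\[
I^{(s,1-s)}(\theta'+\epsilon v)=(I^s_{g,\theta}+o(1))\,g(\epsilon(v_1-v_0)).
\]
By (\ref{rv}) and monotonicity, $g(\epsilon(v_1-v_0))/g(\epsilon)\to(u_1-u_0)^\kappa$. The case $v_0\ge v_1$ is symmetric, and the second assertion follows.

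For the last assertion, Corollary \ref{c1} gives
\[
\alpha_1(\theta)=\limsup_{\epsilon\to+0}\ \sup_sI^s(p_{\theta-\epsilon}\|p_{\theta+\epsilon})/g(\epsilon)=\overline\alpha_1(\theta).\qedhere
\]
\end{proof}

\section{Exponential rates of two estimators}\label{s5}
In this section we prove Theorem \ref{t3}. Both estimators are functions of one statistic $L_n(\vartheta)$, which measures the evidence against the parameter value $\vartheta$.

\subsection{The statistic $L_n$}
A \emph{$t$-packing} is a set of parameters with mutual $h$-distances at least $t$. Choose non-empty compact sets $K_1\subset K_2\subset\cdots\subset\Theta$ whose interiors cover $\Theta$. Let them grow so slowly that, for each fixed $t>0$ and all large $n$, every $t$-packing of $K_n$ has at most $n$ points.

Fix $n$. A \emph{level} is a pair of integers $(j,k)$ with $j\ge1$, $\gamma_j:=2^j/n\le4$ and $2\le k\le n$. At each level we make the following choices.

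Let $\eta_k:=\eta(d,1/k,4)$ be given by Lemma \ref{direct}, put $t_{jk}:=\frac12\sqrt{\eta_k\gamma_j}$, and take a maximal $t_{jk}$-packing $Z$ of $K_n$. The cells
\[
U(z):=\{\vartheta\in K_n\mid h(\vartheta,z)<t_{jk}\},\qquad z\in Z,
\]
form a finite open cover of $K_n$. Let $N(z)$ be the number of points of $Z$ within $h$-distance $2\sqrt{\gamma_j}$ of $z$, and define the penalty
\[
\pi(z):=2^j/k+j+k+\log\bigl\{(d+1)(kN(z))^{d+1}\bigr\}.
\]

A \emph{pattern} consists of $z_0,\dots,z_d\in Z$ and $r_0,\dots,r_d\in\{\gamma_j/k,2\gamma_j/k,\dots,\gamma_j\}$ for which there exist $\vartheta_i\in U(z_i)$ with
\[
h(\vartheta_i,\vartheta_l)^2\le\gamma_j\ \text{ for all }i,l,\qquad E(p_{\vartheta_0},\dots,p_{\vartheta_d};r)\ge0.
\]
For each pattern, fix such points and take the partition $(A_i)$ of Lemma \ref{direct}. Two points of a cell are within $h$-distance $\sqrt{\eta_k\gamma_j}$, so
\begin{equation}\label{cell}
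p_\vartheta^n(A_i)\le\exp(-nr_i+2^j/k)\qquad\text{for all }\vartheta\in U(z_i).
\end{equation}

For $\vartheta\in K_n$, let $L_n(\vartheta)$ be the maximum of $0$ and of the numbers $nr_i-\pi(z_i)$. This maximum runs over all levels, patterns and indices $i$ such that $\vartheta\in U(z_i)$ and the sample lies in $A_i$. The function $L_n$ is lower semicontinuous and takes finitely many values. It depends on the sample only through a finite measurable partition, so every estimator chosen as a function of $L_n$ is measurable.

\begin{lem}\label{tail}
For $\vartheta\in K_n$ and $x\ge0$, we have $p_\vartheta^n\{L_n(\vartheta)>x\}\le e^{-x}$.
\end{lem}
\begin{proof}
Fix a level and a point $z$ with $\vartheta\in U(z)$. The points of a pattern are within $h$-distance $2\sqrt{\gamma_j}$ of each other. Hence at most $(d+1)k^{d+1}N(z)^d$ pairs of a pattern and an index have $z_i=z$. By (\ref{cell}), the sets $A_i$ of those pairs with $nr_i-\pi(z)>x$ have total probability at most $e^{-x-j-k}/N(z)$.

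If exactly $m$ cells contain $\vartheta$, then each of their centers has $N(z)\ge m$. So the level contributes at most $e^{-x-j-k}$. Summing over the levels proves the lemma.
\end{proof}

The second property of $L_n$ holds for every sample.

\begin{lem}\label{determ}
Consider a sequence of sample sizes $n$, samples, numbers $\gamma\in(0,2]$ with $n\gamma\to\infty$, and points $\vartheta_0,\dots,\vartheta_d\in K_n$ satisfying $h(\vartheta_i,\vartheta_l)^2\le\gamma$ and $L_n(\vartheta_i)\le n\gamma/2$. Assume that, for each fixed $t>0$, the $t\sqrt\gamma$-packings of
\[
Y:=\{\vartheta\in K_n\mid h(\vartheta,\vartheta_0)\le5\sqrt\gamma\}
\]
have at most $e^{o(n\gamma)}$ points. Then, for every weight $s$,
\[
I^s(p_{\vartheta_0},\dots,p_{\vartheta_d})\le\frac1n\sum_is_iL_n(\vartheta_i)+o(\gamma).
\]
\end{lem}
\begin{proof}
Fix $k\ge6$ and choose $j$ with $\gamma\le\gamma_j<2\gamma$. Eventually $(j,k)$ is a level. Take $z_i$ with $\vartheta_i\in U(z_i)$. The points counted by $N(z_i)$ are within $h$-distance $\frac52\sqrt{\gamma_j}+\sqrt\gamma<5\sqrt\gamma$ of $\vartheta_0$. Hence $\log N(z_i)=o(2^j)$, and eventually $\pi(z_i)\le2n\gamma_j/k$.

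Let $r_i$ be the least multiple of $\gamma_j/k$ strictly greater than $L_n(\vartheta_i)/n+2\gamma_j/k$. Then
\[
r_i\le L_n(\vartheta_i)/n+3\gamma_j/k\le\gamma_j.
\]
If $E(p_{\vartheta_0},\dots,p_{\vartheta_d};r)\ge0$, the $z_i$ and $r_i$ form a pattern. The sample lies in one of its sets $A_i$, and we get the contradiction $L_n(\vartheta_i)\ge nr_i-\pi(z_i)>L_n(\vartheta_i)$. Therefore $E<0$, and the asserted inequality holds eventually with remainder $6\gamma/k$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Behavior near a scaling point}
For the rest of this section, fix a separated scaling point $\theta$ and a sequence of triples $(n,\epsilon,\theta')$ as in Theorem \ref{t3}. All limits are taken along this sequence or a subsequence. Eventually $\theta'\in K_n$. As observed after (\ref{Q}), we may assume that $Q(w)>0$ for $w\ne0$, since otherwise both bounds are $0$.

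If $\epsilon\le\rho\to0$ and $v\to u$, then
\begin{equation}\label{S}
\frac{I^s(\theta'+\rho v)}{g(\rho)}\to I^s_{g,\theta}(u),\qquad
\frac{h(\theta'+\rho v_0,\theta'+\rho v_1)^2}{g(\rho)}\to Q(u_1-u_0).
\end{equation}
In the uniform case this is the definition. In the other case $(\theta'-\theta)/\rho$ is bounded, and (\ref{S}) follows from (\ref{lim}) and translation invariance by passing to subsequences.

\begin{lem}\label{local}
For any choice of samples and of points $\vartheta,\vartheta_i\in K_n$, the following hold.
\begin{itemize}
\item[(a)] If $L_n(\theta')=o(n)$ and $L_n(\vartheta)=o(n)$, then $\vartheta\to\theta$.
\item[(b)] Let $\epsilon\le\rho\to0$. Suppose that a list $(\vartheta_i)$ satisfies $(\vartheta_i-\theta')/\rho\to u_i$ and $\limsup L_n(\vartheta_i)/(ng(\rho))\le y_i<\infty$. Then $I^s_{g,\theta}(u)\le s\cdot y$ for every $s$.
\end{itemize}
\end{lem}
\begin{proof}
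(a) Apply Lemma \ref{determ} to the pair $(\theta',\vartheta)$ with $\gamma=2$. The packing condition holds by the choice of $K_n$. We get $h(\theta',\vartheta)\to0$, so $h(\theta,\vartheta)\to0$ and $\vartheta\to\theta$.

(b) Apply Lemma \ref{determ} with $\gamma=Cg(\rho)$ for a large constant $C$. By (\ref{S}), only the packing condition has to be checked. Points $\vartheta\in Y$ satisfy $h(\vartheta,\theta')^2=O(g(\rho))$, so they tend to $\theta$.

Suppose that $\rho':=\|\vartheta-\theta'\|$ satisfies $\rho'/\rho\to\infty$ along a subsequence of such points. By (\ref{S}), $h(\vartheta,\theta')^2/g(\rho')$ stays bounded away from $0$. But $g(\rho')/g(\rho)\to\infty$ because $\kappa>0$, which is a contradiction. So $Y$ lies in a ball of radius $O(\rho)$ around $\theta'$.

If the $t\sqrt\gamma$-packings of $Y$ had unbounded size, they would contain pairs of points at distance $o(\rho)$. For such pairs $h^2=o(g(\rho))$ by (\ref{S}), which is impossible in a $t\sqrt\gamma$-packing. Hence the packings have bounded size.
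\end{proof}

\subsection{Interval estimation}
Let $\hat T_{n,\epsilon}$ be a maximizer of
\[
t\mapsto\min\{L_n(\vartheta)\mid\vartheta\in K_n,\ \|\vartheta-t\|\ge\epsilon\},
\]
where $\min\emptyset=\infty$. A maximizer exists because this function takes finitely many values.

\begin{proof}[Proof of (\ref{att1})]
Let $0<a<\alpha_1^*(\theta)$. By Lemma \ref{tail}, it suffices to show that eventually no sample satisfies both $\|\hat T_{n,\epsilon}-\theta'\|\ge\epsilon$ and $L_n(\theta')\le ang(\epsilon)$. Suppose that such samples exist along a subsequence.

For these samples, the maximum defining $\hat T_{n,\epsilon}$ is at most $ang(\epsilon)$. So the $\epsilon$-balls centered in the compact set $\{L_n\le ang(\epsilon)\}$ have no common point. By Lemma \ref{helly}, the same is true of $d+1$ of them, with centers $\vartheta_0,\dots,\vartheta_d$.

Lemma \ref{local}(a) gives $\vartheta_i\to\theta$. If $\rho:=\|\vartheta_i-\theta'\|$ satisfied $\rho/\epsilon\to\infty$ along a subsequence, Lemma \ref{local}(b), applied to $(\theta',\vartheta_i)$ with $y=0$, would give a unit vector at which $Q$ vanishes. So we may assume that $(\vartheta_i-\theta')/\epsilon\to w_i$ for each $i$.

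The open balls $B(w_i,1)$ have no common point, so $b:=\min_t\max_i\|w_i-t\|\ge1$. Let $t$ be a minimizer. By Lemma \ref{center} in Appendix \ref{B}, the vectors $w_i-t$ of norm $b$ form a balanced list $u$. Lemma \ref{local}(b) with $\rho=\epsilon$, together with translation invariance, gives
\[
\alpha_1^*(\theta)\le b^\kappa\alpha_1^*(\theta)\le\sup_sI^s_{g,\theta}(u)\le a,
\]
a contradiction.
\end{proof}

\subsection{Point estimation}
The point estimator may not use $g$, so we read a gauge off the family. Put $r_\vartheta:=\frac12\min\{1,\operatorname{dist}(\vartheta,\real^d\setminus\Theta)\}$ and
\[
\omega(\vartheta,r):=e^{-1/r}+\max_{\|w\|\le\min\{r,r_\vartheta\}}h(\vartheta,\vartheta+w)^2,\qquad
G:=\omega\log\frac9\omega,
\]
with $\omega=G=0$ at $r=0$. Since $\omega\le3$, the function $G$ is bounded, continuous, and strictly increasing in $r$. The logarithmic factor will keep distant parameter values from affecting the local rate. Let $\hat T_n$ be a minimizer of
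\begin{equation}\label{est}
t\mapsto\max_{\vartheta\in K_n}\frac{G(\vartheta,\|t-\vartheta\|)}{1+L_n(\vartheta)}.
\end{equation}
It exists by Lemma \ref{center}.

Put $q_0:=\max_{\|w\|\le1}Q(w)>0$. Suppose that $\epsilon\le\rho\to0$, $\vartheta-\theta'=O(\rho)$ and $r/\rho\to y\in[0,\infty)$. By (\ref{rv}), $g(\rho)$ is bounded below by a power of $\rho$, so $e^{-1/r}=o(g(\rho))$. Then (\ref{S}) gives $\omega(\vartheta,r)/g(\rho)\to q_0y^\kappa$, and consequently
\begin{equation}\label{G}
G(\vartheta,r)=(q_0y^\kappa+o(1))\,g(\rho)\log\frac1{g(\rho)}.
\end{equation}

\begin{proof}[Proof of (\ref{att2})]
Let $0<a<\alpha_2^*(\theta)$ and write $T=\hat T_n$. By Lemma \ref{tail}, it is again enough to derive a contradiction from a subsequence of samples with $\|T-\theta'\|\ge\epsilon$ and $L_n(\theta')\le ang(\epsilon)$.

By Lemma \ref{center}, there are points $\vartheta_0,\dots,\vartheta_d$ attaining the maximum in (\ref{est}) at $t=T$ such that
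\begin{equation}\label{empty}
\bigcap_{i=0}^dB(\vartheta_i,\|T-\vartheta_i\|)=\emptyset.
\end{equation}
Put $\vartheta_{d+1}:=\theta'$. At each of these $d+2$ points, the ratio in (\ref{est}) is at least $G(\theta',\epsilon)/(1+ang(\epsilon))$. Using (\ref{G}) and $ng(\epsilon)\to\infty$, we obtain
\begin{equation}\label{active}
\frac{L_n(\vartheta_i)}n\le\frac{a+o(1)}{q_0\log(1/g(\epsilon))}\,G(\vartheta_i,\|T-\vartheta_i\|)\qquad(0\le i\le d+1).
\end{equation}
The right side tends to $0$ because $G$ is bounded. Hence $\vartheta_i\to\theta$ by Lemma \ref{local}(a). Since $\theta$ lies outside one of the balls in (\ref{empty}), we also have $T\to\theta$.

Let $\rho:=\max_{i\le d+1}\|T-\vartheta_i\|$. Then $\epsilon\le\rho\to0$. Passing to a subsequence, assume that $(\vartheta_i-T)/\rho\to u_i$; at least one $u_i$ is a unit vector. Since $\log(1/g(\rho))\le\log(1/g(\epsilon))$, (\ref{G}) and (\ref{active}) yield
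\[
\limsup\frac{L_n(\vartheta_i)}{ng(\rho)}\le a\|u_i\|^\kappa.
\]
By Lemma \ref{local}(b) and translation invariance, every list $u'$ drawn from $u_0,\dots,u_{d+1}$ satisfies
\begin{equation}\label{final}
I^s_{g,\theta}(u')\le a\sum_is_i\|u'_i\|^\kappa\qquad\text{for all }s.
\end{equation}

If $u_0,\dots,u_d$ are all non-zero, they are balanced. Indeed, a common point of the limiting open balls would contradict (\ref{empty}). Then (\ref{final}) gives $\alpha_2^*(\theta)\le a$.

Otherwise (\ref{final}) applies to a pair $(0,w)$ with $\|w\|=1$. For $0<\zeta<1$, the balanced pair $(-\zeta w,(1-\zeta)w)$ is a translate of it. Hence
\[
\alpha_2^*(\theta)\le\sup_{0<s<1}\frac{a(1-s)}{s\zeta^\kappa+(1-s)(1-\zeta)^\kappa}\le\frac a{(1-\zeta)^\kappa}.
\]
Letting $\zeta\to0$, we again obtain $\alpha_2^*(\theta)\le a$. This contradiction completes the proof of Theorem \ref{t3}.
\end{proof}

\section{Two bounds in particular families}\label{s6}
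\subsection{Location shift families}
Let $p_\theta(x)=f(x-\theta)$ on $\real^d$. The distance $h(0,w)$ is continuous, is positive for $w\ne0$, and tends to $\sqrt2$ at infinity. So every point is separated. If one point is a scaling point, all points are uniform scaling points, with the same limit.

\begin{prop}\label{equiv}
In a location shift family with a scaling point, (\ref{att1}) and (\ref{att2}) are attained by translation equivariant estimators, and hence uniformly in $\theta'\in\real^d$.
\end{prop}
\begin{proof}
Let $T_n$ be either estimator of Theorem \ref{t3}. By passing to convergent subsequences, its bound is uniform for $\theta'$ in compact sets. Let $S_n$ be the coordinatewise sample median, rounded to $\mathbb Z^d$. The binomial tail bound gives $C,c>0$ with $p_\theta^n\{\|S_n-\theta\|>C\}\le2de^{-cn}$ for all $\theta$.

Put $T_n':=S_n+T_n(x_1-S_n,\dots,x_n-S_n)$. A union bound over the boundedly many lattice points within distance $C$ of the true parameter shows that $T_n'$ satisfies the bound uniformly on $\real^d$. Finally, $x_1+T'_{n-1}(x_2-x_1,\dots,x_n-x_1)$ is equivariant, and it satisfies the same bound by conditioning on $x_1$.
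\end{proof}

Theorem \ref{t4} and Proposition \ref{equiv} apply to all the families of \cite[Section 6]{H1}, where the limits (\ref{lim1}) are listed; see also \cite{H2}. In particular, let $f$ behave like $A_1(x-a)^{\kappa-1}$ and $A_2(b-x)^{\kappa-1}$ at the ends of its support $(a,b)$. For $0<\kappa<1$ and $A_1A_2\ne0$, it is asked in \cite[Section 6.5]{H1} whether even one such family has $\alpha_1(\theta)=\overline\alpha_1(\theta)$. All the families considered there do. For $1<\kappa<2$, no estimator attaining $\overline\alpha_2(\theta)$ is given in \cite{H1}, and $\hat T_n$ supplies one.

For example, take the symmetric beta density $A\,(x(1-x))^{\kappa-1}$, where $A=1/\mathrm B(\kappa,\kappa)$ and $\mathrm B$ is the beta function. Inserting the upper bounds evaluated in \cite[Sections 6.4 and 6.5]{H1}, we obtain
\[
\alpha_1(\theta)=\alpha_2(\theta)=\frac{2^\kappa A}\kappa\times
\begin{cases}
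(1-\kappa)\,\mathrm B\bigl(\frac{1+\kappa}2,1-\kappa\bigr)&0<\kappa<1,\\[3pt]
\frac{3-\kappa}2\,\mathrm B\bigl(\frac{1+\kappa}2,2-\kappa\bigr)&1<\kappa<2,
\end{cases}
\]
with $g(\epsilon)=\epsilon^\kappa$. The midrange attains only the first factor $2^\kappa A/\kappa$.

\subsection{The uniform distribution on a simplex}
We next show that lists of length $d+1$ are needed. Use the Euclidean norm and $g(\epsilon)=\epsilon$. Let $\Delta$ be a regular simplex inscribed in the unit sphere of $\real^d$, and let $f$ be the uniform density on $\Delta$. Let $\tilde f$ be the uniform density on the union of $\Delta$ and a translate of $-\Delta$ disjoint from it.

\begin{prop}
Let $d\ge2$. The location shift family of $f$ has $\alpha_1(\theta)=\alpha_2(\theta)=d$, and both infima defining $\alpha_j^*(\theta)$ become strictly larger when restricted to lists of length at most $d$. The family of $\tilde f$ has the same relative R\'enyi entropies for all small shifts, but has $\alpha_1(\theta)=\alpha_2(\theta)>d$.
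\end{prop}
\begin{proof}
Write $\Delta=\{x\mid\lambda_k(x)\ge-\frac1{d+1},\ 0\le k\le d\}$, where the linear forms $\lambda_k$ sum to $0$. If $\sum_kc_k\ge0$, the set $\{x\mid\lambda_k(x)\ge-c_k\text{ for all }k\}$ is a translate of $(\sum_kc_k)\Delta$. Put $W(u):=\sum_k\max_i\lambda_k(u_i)$. For small $u$, the Hellinger transforms of the two families are then
\[
(1-W(u))^d\qquad\text{and}\qquad\tfrac12(1-W(u))^d+\tfrac12(1-W(-u))^d.
\]
For a pair we have $W(u)=\frac12\sum_k|\lambda_k(u_0-u_1)|=W(-u)$, so the relative R\'enyi entropies agree. The limits (\ref{lim}) are $d\,W(u)$ and $\frac d2(W(u)+W(-u))$, independently of $s$.

In the definition of $\alpha_2^*(\theta)$, normalize $\min_i\|u_i\|=1$. The supremum over $s$ is then the limit itself. The vectors $u_i/\|u_i\|$ are balanced and lie in the convex hull of $u$, so passing to them does not increase $W(\pm u)$. Thus, in both families and for each bound on the length, the two infima equal the minimum of the limit over the compact set of balanced lists of unit vectors.

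Such a list lies in $t-W(u)\Delta$ for some $t$. Choose convex coefficients $c_i$ with $\sum_ic_iu_i=0$. Then
\[
W(u)^2\ge\sum_ic_i\|u_i-t\|^2=1+\|t\|^2.
\]
Hence $W(u)\ge1$. Equality forces $t=0$, so that each $u_i$ is a vertex of $-\Delta$, and balance then requires all $d+1$ vertices. Conversely, the list of these vertices has $W=1$. Since $-\Delta\ne\Delta$, we cannot have $W(u)=W(-u)=1$. All assertions now follow from Theorem \ref{t2}.
\end{proof}

\subsection{The regular case}
As a check, we recover Bahadur's constant.

\begin{prop}\label{regular}
Suppose that $\sqrt{p_{\theta+w}}=(1+\frac12w\cdot l)\sqrt{p_\theta}+o(\|w\|)$ in $L^2$, and put $J_\theta:=\int l\,l^{\mathsf T}p_\theta$. Then $\theta$ is a scaling point with $g(\epsilon)=\epsilon^2$, and
\[
\alpha_1(\theta)=\alpha_2(\theta)=\lambda:=\tfrac12\min_{\|w\|=1}w^{\mathsf T}J_\theta w.
\]
\end{prop}
\begin{proof}
We have $1-e^{-I^s(\mathbf p)}=\int\Phi((\sqrt{p_i})_i)$, where $\Phi(y):=\sum_is_iy_i^2-\prod_iy_i^{2s_i}$. By homogeneity and Taylor's formula, $0\le\Phi(y)\le C\sum_{i,m}(y_i-y_m)^2$. At a positive point of the diagonal, the quadratic term of $\Phi$ is $2\sum_is_i(y_i-s\cdot y)^2$.

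The quotients $(\sqrt{p_{\theta+\epsilon v_i}}-\sqrt{p_\theta})/\epsilon$ converge in $L^2$ to $\frac12(u_i\cdot l)\sqrt{p_\theta}$, which vanishes where $p_\theta=0$. Generalized dominated convergence along almost everywhere convergent subsequences gives
\[
I^s_{g,\theta}(u)=\tfrac12\sum_is_i(u_i-\bar u)^{\mathsf T}J_\theta(u_i-\bar u),\qquad\bar u:=\sum_is_iu_i.
\]
The pairs $(w,-w)$ show that $\alpha_2^*(\theta)\le\alpha_1^*(\theta)\le\lambda$.

If $u$ is balanced, the convex functions $t\mapsto\|u_i-t\|^2-\|u_i\|^2$ are never all negative. So some convex combination of them, with coefficients $s_i\ge0$, is non-negative everywhere \cite[Theorem 21.1]{Ro}. For this $s$ the displayed expression is at least $\lambda\sum_is_i\|u_i\|^2$. By continuity in $s$, $\alpha_2^*(\theta)\ge\lambda$.
\end{proof}

\subsection{The hypotheses of Theorem \ref{t3}}
Corollary \ref{c1} needs neither separation, nor translation invariance of a limit, nor $\kappa>0$. Simultaneous attainment can fail in the absence of each of them. An estimator with $\alpha_2(\vec T,\theta)>0$ at every $\theta$ is weakly consistent, so it obeys Bahadur's inequality \cite{Ba}:
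\begin{equation}\label{bah}
\beta(\vec T,\theta,\epsilon)\le D(p_\vartheta\|p_\theta)\qquad\text{if }\|\vartheta-\theta\|>\epsilon,
\end{equation}
where $D$ is the Kullback--Leibler divergence.

\emph{Separation.} Let $p_\theta$ be the standard normal distribution on $\real^2$ shifted by $\nu(\theta)$. Here $\nu$ is a smooth injective curve with $\nu'\ne0$ and $\nu(\theta)\to\nu(0)$ as $\theta\to\infty$. By Proposition \ref{regular}, every point is a scaling point with $\alpha_2(\theta)>0$. By (\ref{bah}), however, every weakly consistent estimator has $\beta(\vec T,0,\epsilon)=0$.

\emph{Translation invariance.} Let $p_\theta=N(\theta^3,1)$. At $\theta=0$ the limit (\ref{lim}) exists for $g(\epsilon)=\epsilon^6$, but it is not translation invariant. For $x,y>0$, the Cauchy--Schwarz inequality and its equality case give
\[
R_0(-x,y)=\sup_s\frac{s(1-s)(x^3+y^3)^2}{2(sx^6+(1-s)y^6)}=\frac12.
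\]
So $\alpha_2(0)=\frac12$. For a weakly consistent estimator, (\ref{bah}) gives $\beta(\vec T,-\epsilon/2,\epsilon)\le\epsilon^6/32$, whence $\alpha_2(\vec T,0)\le\frac1{32}$.

\emph{Positivity of $\kappa$.} Let $g$ be a bounded concave gauge equal to $1/\log(1/\epsilon)$ near $0$, so that (\ref{rv}) holds with $\kappa=0$. By P\'olya's criterion, there is a centered Gaussian process $X_\theta$ with covariance $g(\infty)-g(|\theta-\theta'|)$. With respect to its law, the densities $p_\theta:=\exp(X_\theta-g(\infty)/2)$ satisfy
\[
I^s(p_\theta\|p_{\theta+\epsilon})=s(1-s)g(\epsilon),\qquad D(p_\theta\|p_{\theta'})=g(|\theta-\theta'|).
\]
Thus $R_\theta(-x,y)=g(x+y)/(\sqrt{g(x)}+\sqrt{g(y)})^2$, and Corollary \ref{c1} gives $\alpha_1(\theta)=\alpha_2(\theta)=\frac14$.

Now take $\epsilon=\exp(-n^{2/3})$, so that $ng(\epsilon)=n^{1/3}\to\infty$. Consider the points $\theta+2i\epsilon$ for $0\le i<M:=\lceil\epsilon^{-1/2}\rceil$. By Fano's inequality, the average error probability of any estimator over these points is at least
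\[
1-\frac{ng(2M\epsilon)+\log2}{\log M}\to1.
\]
Integrating in $\theta$ gives $\int_0^1p_\theta^n\{|T_n-\theta|\ge\epsilon\}\,d\theta\to1$. So the error probability cannot even tend to $0$ at every $\theta$.

\section{Conclusion}
The two bounds of \cite{H1} are exact. Two distributions suffice for one parameter because of Helly's theorem on the line, and for $d$ parameters the right number is $d+1$. At separated scaling points the optimal rates require no knowledge of the point, and they are the same for moderate and for large deviations. Any gap between $\alpha_1(\theta)$ and $\alpha_2(\theta)$ there is therefore the price of not knowing $\epsilon$ in advance. Our results concern logarithmic asymptotics only, and our estimators combine a large number of tests. We have not addressed lower order terms or efficient computation.

\appendix
\section{Lemmas concerning hypothesis exclusion}\label{A}
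Put $\overline p:=\max_ip_i$ and $\underline p:=\min_ip_i$. By (\ref{size}),
\[
H:=\int\bigl(\sqrt{\overline p}-\sqrt{\underline p}\bigr)^2\le\sum_{i<l}h(p_i,p_l)^2\le d^2\gamma.
\]

\begin{proof}[Proof of Lemma \ref{direct}]
Choose $s'$ with $I^{s'}(\mathbf p)\ge s'\cdot r-\delta\gamma/4$. Put $\sigma:=\delta/(4d+4)$ and $s_i:=(1-\delta/4)s_i'+\sigma$. By concavity and non-negativity,
\[
I^s(\mathbf p)\ge(1-\delta/4)I^{s'}(\mathbf p)\ge b:=s\cdot r-\delta\gamma/2.
\]
For $0<\tau\le\frac14$, define
\[
\tilde p_i:=\max\{p_i,\tau\overline p\},\qquad\phi_i:=\frac1{\tilde p_i}\prod_l\tilde p_l^{\,s_l},
\]
with $\phi_i:=1$ where $\overline p=0$. Then $\sum_is_i\log\phi_i=0$.

Where $\underline p\ge\tau\overline p$, we have $p_i\phi_i=\prod_lp_l^{s_l}$. Elsewhere $p_i\phi_i\le\tau^\sigma\overline p\le4\tau^\sigma(\sqrt{\overline p}-\sqrt{\underline p})^2$. Hence $\int p_i\phi_i\le e^{-b}+4\tau^\sigma H$. Also $|\phi_i-1|\le(\overline p-\underline p)/(\tau\overline p)$ where $\overline p>0$, so that
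\[
|\phi_i-1|\le\frac1\tau,\qquad\sqrt{p_i}\,|\phi_i-1|\le\frac2\tau\bigl(\sqrt{\overline p}-\sqrt{\underline p}\bigr).
\]
Let $h(q,p_i)^2\le\eta\gamma$, and write $q-p_i=2\sqrt{p_i}(\sqrt q-\sqrt{p_i})+(\sqrt q-\sqrt{p_i})^2$. The Cauchy--Schwarz inequality gives
\[
\int q\phi_i=\int p_i\phi_i+\int(q-p_i)(\phi_i-1)\le e^{-b}+\gamma\Bigl(4d^2\tau^\sigma+\frac{4d\sqrt\eta+\eta}\tau\Bigr).
\]
Choose first $\tau$ and then $\eta$ so that the last bracket is at most $\frac12\delta e^{-\Gamma}$. Since $b\le\Gamma$,
\[
\int q\phi_i\le e^{-b}(1+\delta\gamma/2)\le e^{-s\cdot r+\delta\gamma}.
\]

Assign $(x_1,\dots,x_n)$ to $A_i$ for the least $i$ such that $\sum_{m=1}^n\log\phi_i(x_m)\ge n(r_i-s\cdot r)$. Such an $i$ exists, because both sides have $s$-average $0$. Markov's inequality gives
\[
q^n(A_i)\le e^{-n(r_i-s\cdot r)}\Bigl(\int q\phi_i\Bigr)^n\le e^{-n(r_i-\delta\gamma)}.\qedhere
\]
\end{proof}

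\begin{proof}[Proof of Lemma \ref{converse}]
Here $I^s:=I^s(\mathbf p)\le\Gamma$, and $I^s$ is smooth on the open simplex of weights. Put $\sigma:=\delta/(2d+2)$. The function
\[
I^s-s\cdot r+\sigma\gamma\sum_i\log s_i
\]
tends to $-\infty$ at the boundary, so it has a maximizer $s$. Define the density $q:=e^{I^s}\prod_lp_l^{s_l}$. The derivative of $I^s$ along the segment from $s$ to the $i$-th vertex is $D(q\|p_i)-I^s$. Stationarity therefore gives
\[
D(q\|p_i)+\frac{\sigma\gamma}{s_i}=r_i+I^s-s\cdot r+(d+1)\sigma\gamma\le r_i-\frac{\delta\gamma}2.
\]
In particular, $D(q\|p_i)\le r_i-\delta\gamma/2$ and $s_i\ge\sigma$ for every $i$.

On $\{q>0\}$ put $y:=\log(\overline p/\underline p)$. Then $|\log(q/p_i)-I^s|\le y$ and $q\le e^\Gamma\overline p\,e^{-\sigma y}$. Since $y^2e^{-\sigma y}\le C_\sigma(1-e^{-y/2})^2$ for $y\ge0$, the variance of $\log(q/p_i)$ under $q$ is at most $e^\Gamma C_\sigma H\le C\gamma$, where $C=C(d,\delta,\Gamma)$. By Chebyshev's inequality,
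\[
q^n\Bigl\{\log\frac{q^n}{p_i^n}>n\Bigl(r_i-\frac{\delta\gamma}3\Bigr)\Bigr\}\le\frac{36C}{\delta^2n\gamma}\le\frac1{2d+2}
\]
if $x_1$ is large. Some $i$ has $q^n(A_i)\ge1/(d+1)$. For this $i$,
\[
p_i^n(A_i)\ge\frac{e^{-n(r_i-\delta\gamma/3)}}{2d+2}\ge e^{-n(r_i-\delta\gamma/4)},
\]
provided also that $x_1\ge12\delta^{-1}\log(2d+2)$.
\end{proof}

\section{Lemmas concerning balls}\label{B}
Helly's theorem states that a family of compact convex sets in $\real^d$ has a common point if every $d+1$ or fewer of them do \cite[Section 21]{Ro}. We use two standard consequences, which we prove for completeness.

\begin{lem}\label{helly}
Let $S\subset\real^d\times[0,\infty)$ be compact. If the open balls $B(z,\rho)$, $(z,\rho)\in S$, have no common point, then some $d+1$ of them, not necessarily distinct, have none.
\end{lem}
\begin{proof}
Otherwise the continuous function $\inf_t\max_i(\|t-z_i\|-\rho_i)$ is negative on $S^{d+1}$, and so is less than $-\zeta$ there for some $\zeta>0$. Helly's theorem, applied to the closed balls of radii $\rho-\zeta$, gives a common point.
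\end{proof}

\begin{lem}\label{center}
Let $K\subset\real^d$ be compact and non-empty. Let the real function $F(\vartheta,r)$ be upper semicontinuous on $K\times[0,\infty)$, and continuous and strictly increasing in $r$. Then $\Psi(t):=\max_{\vartheta\in K}F(\vartheta,\|t-\vartheta\|)$ has a minimizer. For every minimizer $T$ there are $\vartheta_0,\dots,\vartheta_d$ attaining the maximum $\Psi(T)$ such that $\bigcap_iB(\vartheta_i,\|T-\vartheta_i\|)=\emptyset$.
\end{lem}
\begin{proof}
The function $\Psi$ is lower semicontinuous. A point farther from $K$ than the diameter of $K$ gives a larger value than any point of $K$. So a minimizer $T$ exists.

The set $S$ of points attaining $\Psi(T)$ is compact. Suppose that some $t$ lies in $B(\vartheta,\|T-\vartheta\|)$ for all $\vartheta\in S$. Then
\[
U:=\{\vartheta\in K\mid\|t-\vartheta\|<\|T-\vartheta\|\}
\]
is open in $K$ and contains $S$. Put $t_\lambda:=T+\lambda(t-T)$ with $0<\lambda<1$. On $U$ we have $F(\vartheta,\|t_\lambda-\vartheta\|)<\Psi(T)$, by convexity of the norm. On the compact set $K\setminus U$ the same holds for small $\lambda$, by upper semicontinuity. Since the maximum is attained, $\Psi(t_\lambda)<\Psi(T)$, which is impossible. Lemma \ref{helly} completes the proof.
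\end{proof}

\section{A lemma concerning concave functions}\label{C}
The following calculation is close to the one in the proof of \cite[Theorem 2]{H1}; we need it as an identity.

\begin{lem}\label{concave}
Let $f\ge0$ be finite and concave on $(0,1)$, and put $V(s,\zeta):=s\zeta^\kappa+(1-s)(1-\zeta)^\kappa$. Then
\[
a_0:=\inf_{0<\zeta<1}\ \sup_{0<s<1}\frac{f(s)}{V(s,\zeta)}
\]
equals the right side of (\ref{a2bar}) with $f(s)$ in place of $I^s_{g,\theta}$.
\end{lem}
\begin{proof}
For $\kappa\ne1$, the function $V(s,\cdot)$ has one critical point, given by $\zeta/(1-\zeta)=((1-s)/s)^{1/(\kappa-1)}$. Its value there is $V_\kappa(s)$. This is the minimum on $[0,1]$ if $\kappa>1$ and the maximum if $\kappa<1$. For $\kappa=1$ the maximum is $V_1(s):=\max\{s,1-s\}$.

Let $\kappa>1$. Every $\zeta\in(0,1)$ is the critical point for some $s$, so $a_0\ge\inf_sf(s)/V_\kappa(s)$. Conversely, fix $s_0\in(0,1)$ and $\delta>0$. Raise a supporting line of $f$ at $s_0$ by $\delta$. This gives $x,y>0$ with $f(s)\le sx+(1-s)y$ for all $s$ and $s_0x+(1-s_0)y=f(s_0)+\delta$. Write $(x,y)=a(\zeta^\kappa,(1-\zeta)^\kappa)$ with $a>0$ and $0<\zeta<1$. Then
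\[
a_0\le a=\frac{f(s_0)+\delta}{V(s_0,\zeta)}\le\frac{f(s_0)+\delta}{V_\kappa(s_0)},
\]
which proves this case.

Let $\kappa\le1$, and put $a_1:=\sup_sf(s)/V_\kappa(s)$. Clearly $a_0\ge a_1$. Extend $f$ continuously to $[0,1]$, and let $a>a_1$. Since $V_\kappa\ge\frac12$,
\[
\max_{0\le s\le1}\ \min_{0\le\zeta\le1}\{f(s)-aV(s,\zeta)\}<0.
\]
The function in braces is continuous, concave in $s$ and convex in $\zeta$. By the minimax theorem \cite[Section 37]{Ro}, some $\zeta$ has $\max_s\{f(s)-aV(s,\zeta)\}<0$. By continuity we may take $0<\zeta<1$. Hence $a_0\le a$, and so $a_0=a_1$.

Finally, concavity and $f\ge0$ give $f(s)\le2\max\{s,1-s\}f(\frac12)$. Thus $a_1=2f(\frac12)$ when $\kappa=1$.
\end{proof}

\end{document}
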